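\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{subsection}

\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Brk}{\operatorname{Brk}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\supnorm}[1]{\lVert #1\rVert_\infty}

\begin{document}

\title{Solving systems of forms in many variables\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\vec{F}$ be a fixed system of $R$ integral forms of degree $d$, whose
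singular locus has codimension larger than a suitable polynomial in $R$.
Birch's theorem shows that $\vec{F}(\vec{x})=\vec{N}$ has an integral solution
in a large prescribed region when the local conditions hold. We give a
randomised algorithm which finds such a solution in expected time polynomial in
the number of digits of the input. Its only random step is to write one integer
as a sum of four squares. For odd $d$ we find solutions of the optimal order of
size deterministically. For any positive definite form, a deterministic
algorithm would yield one for sums of boundedly many squares.
\end{abstract}

\section{Introduction}

\subsection{Results}

Fix $d\geq 2$ and $R\geq 1$, and let $\vec{F}=(F_1,\dotsc,F_R)$ be a system of
forms of degree $d$ in $n$ variables over $\bbZ$. A point $\vec{x}$ is
\emph{nonsingular} for $\vec{F}$ if the Jacobian matrix of $\vec{F}$ has rank
$R$ there. The remaining points form an affine cone $\Sigma(\vec{F})$, and the
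\emph{Birch rank} of $\vec{F}$ is
\[
\Brk(\vec{F})=n-\dim\Sigma(\vec{F}).
\]
This equals $n$ for a single nonsingular form, and it is at least $n-R$ if
$\vec{F}$ defines a smooth projective complete intersection. We call
$\vec{N}\in\bbZ^R$ \emph{admissible} if $\vec{N}\in\vec{F}(\bbZ_p^n)$ for every
prime $p$. We write $\abs{\,\cdot\,}$ for the Euclidean norm and
$\supnorm{\,\cdot\,}$ for the maximum norm.

Our subject is the problem of finding an integral solution to
$\vec{F}(\vec{x})=\vec{N}$ when the circle method guarantees that there is one.
The following theorem is deduced in \S\ref{sec:identity}.

\begin{theorem}\label{thm:main}
There is a computable number $n_0(d,R)\leq (2R)^{O_d(1)}$ with the following
property. Suppose that
\begin{equation}\label{eqn:rank}
\Brk(\vec{F})\geq n_0(d,R).
\end{equation}
Let $\mathscr{B}\subset\bbR^n$ be open. Let $\mathscr{K}\subset\bbR^R$ be a
compact set, each point of which is the image under $\vec{F}$ of a nonsingular
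point of $\mathscr{B}$. Then there are a constant $P_0$ and an algorithm which,
given an integer $P\geq P_0$ and a vector $\vec{N}\in\bbZ^R$ with
$\vec{N}/P^d\in\mathscr{K}$, either correctly reports that $\vec{N}$ is not
admissible, or returns $\vec{x}\in\bbZ^n$ with
\[
\vec{F}(\vec{x})=\vec{N},\qquad \vec{x}/P\in\mathscr{B}.
\]
The algorithm performs $O(1)$ arithmetic operations on integers with
$O(\log P)$ digits, and writes one integer of size $O(P^2)$ as a sum of four
squares. The algorithm, $P_0$ and the implied constants depend only on
$\vec{F}$, $\mathscr{B}$ and $\mathscr{K}$.
\end{theorem}

Rabin and Shallit~\cite{rabinShallit} showed unconditionally that an integer
can be written as a sum of four squares in expected polynomial time; see also
Pollack and Trevi\~no~\cite{pollackTrevino}. The algorithm of
Theorem~\ref{thm:main} therefore runs in expected time $(\log P)^{O(1)}$, and
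its answer is always correct. For one form the statement simplifies.

\begin{corollary}\label{cor:one_form}
Let $F$ be a nonsingular integral form of degree $d$ in at least $n_0(d,1)$
variables. There is a randomised algorithm which, given $N\in\bbZ$, decides
whether $F(\vec{x})=N$ is soluble in integers, and if so finds a solution with
$\abs{\vec{x}}\ll_F\abs{N}^{1/d}$. Its expected running time is polynomial in
the number of digits of $N$.
\end{corollary}

In odd degree no randomness is needed, provided that we prescribe only the size
of the solution.

\begin{theorem}\label{thm:odd}
Suppose that $d$ is odd and that \eqref{eqn:rank} holds. There is a
deterministic polynomial-time algorithm which, given any $\vec{N}\in\bbZ^R$,
either correctly reports that $\vec{N}$ is not admissible, or returns
$\vec{x}\in\bbZ^n$ with $\vec{F}(\vec{x})=\vec{N}$ and
$\abs{\vec{x}}\ll_{\vec{F}}\abs{\vec{N}}^{1/d}$.
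\end{theorem}

Every solution has $\abs{\vec{x}}\gg_{\vec{F}}\abs{\vec{N}}^{1/d}$, so these
size bounds are sharp. As far as we know, there is no fixed $K$ for which a
deterministic polynomial-time algorithm is known to write every positive
integer as a sum of $K$ squares. The next result, proved in
\S\ref{sec:converse}, shows that this obstacle is present for every definite
form.

\begin{theorem}\label{thm:converse}
Let $F$ be any positive definite integral form. Suppose that some deterministic
polynomial-time algorithm solves $F(\vec{x})=N$ in integers for all large $N$
in some arithmetic progression. Then there are a constant $K$ and a
deterministic polynomial-time algorithm which writes every positive integer as
a sum of $K$ squares of integers.
\end{theorem}

We compare these results with earlier work. For admissible $\vec{N}$, the
existence of the solution in Theorem~\ref{thm:main} is the kind of conclusion
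supplied by Birch~\cite{birch62}. His asymptotic formula holds once
\begin{equation}\label{eqn:birch}
\Brk(\vec{F})>(d-1)2^{d-1}R(R+1).
\end{equation}
Much later work has reduced the number of variables needed for the Hasse
principle; a recent example is due to Diao and Wurzinger~\cite{diaoWurzinger}.
These arguments count solutions without locating any. About one point in
$P^{dR}$ of the region is a solution, so a search takes time exponential in the
length of the input. We are not aware of any previous polynomial-time algorithm
which finds a solution of size $O(\abs{N}^{1/d})$ for a general nonsingular
form of degree at least three, however many variables it has.

Our method is to find finitely many integral linear substitutions which turn
$\vec{F}$ into systems that are easy to solve. Combining a polynomial identity
with Lagrange's theorem in this way goes back to Hilbert's solution of Waring's
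problem~\cite{hilbert}. There the identity is special to sums of powers, while
here it is obtained from the circle method. Representations of one form by
another have been counted with the circle method by
Brandes~\cite{brandes14,brandes15}. That forms of high rank specialise to
arbitrary forms in few variables was shown, over finite and algebraically
closed fields, by Kazhdan and Ziegler~\cite{kazhdanZiegler}. This fails over
$\bbR$, and in its place we use the theorem of Dol'nikov and
Karasev~\cite{dolnikovKarasev} that a real form in enough variables is
rotation-invariant on a subspace of any given dimension. In
\S\ref{sec:radial} we give an elementary proof of their theorem with polynomial
bounds.

The results have two limitations. First, $n_0(d,R)$ is much larger than the
bound in \eqref{eqn:birch}, and we do not know whether an efficient algorithm
exists throughout Birch's range. Second, $\vec{F}$ is fixed and is not part of
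the input. The algorithm consults a finite table depending on $\vec{F}$, and we
make no claim about the cost of constructing this table.

\subsection{The auxiliary identity}\label{sec:identity}

Throughout the paper we put
\[
\rho=R(d+1)+2,\qquad m=\rho+4,
\]
and we divide a vector $\vec{v}$ of $m$ variables into blocks
\[
\vec{v}=(w,z,\vec{y}_0,\dotsc,\vec{y}_d,\vec{t}).
\]
Here $w$ and $z$ are single variables, each $\vec{y}_j$ has $R$ entries, and
$\vec{t}$ has four.

\begin{definition}\label{def:model}
Let $q$ be a positive integer and let $\vec{b}\in\bbZ^R$. A \emph{model} for
the pair $(q,\vec{b})$ is a system of $R$ forms of degree $d$ of the shape
\begin{equation}\label{eqn:model}
\vec{G}(\vec{v})
=w^d\,\vec{b}
+\sum_{0\leq j\leq d/2} z^{d-2j}\abs{\vec{v}}^{2j}\,\vec{c}_j
+q\sum_{j=0}^{d-1}w^{d-1-j}z^j\,\vec{y}_j
+Az^{d-1}\vec{y}_d,
\end{equation}
where $\vec{c}_j\in q\bbZ^R$ and $A$ is a positive multiple of $q$. Given a
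model, we write $\vec{C}=\sum_j\rho^j\vec{c}_j$.
\end{definition}

Once $w$, $z$ and $\abs{\vec{v}}^2$ are fixed, a model is an affine function of
the $\vec{y}_j$. The variables $\vec{t}$ are there to keep $\abs{\vec{v}}^2$
fixed.

\begin{proposition}\label{prop:solve}
Fix a model $\vec{G}$ for $(q,\vec{b})$. Suppose we are given $Z\in\bbZ$ and
$\vec{N}\in\bbZ^R$ with
\begin{equation}\label{eqn:test}
Z\geq\max\{2,A/q\},\qquad
\vec{N}\equiv\vec{b}\pmod q,\qquad
\supnorm{\vec{N}-\vec{b}-Z^d\vec{C}}\leq AZ^d.
\end{equation}
Then we can find $\vec{v}\in\bbZ^m$ with
\[
\vec{G}(\vec{v})=\vec{N},\qquad z=Z,\qquad \abs{\vec{v}}^2\leq\rho Z^2,
\]
using $O(1)$ arithmetic operations and one representation of an integer in
$[0,\rho Z^2]$ as a sum of four squares. If every $\vec{c}_j$ vanishes, this
representation is not needed.
\end{proposition}

\begin{proof}
Put $w=1$, $z=Z$ and $\vec{D}=\vec{N}-\vec{b}-Z^d\vec{C}$, so that
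$\vec{D}\in q\bbZ^R$. Division with remainder in each coordinate gives
\[
\vec{D}=AZ^{d-1}\vec{y}_d+\vec{E},\qquad \supnorm{\vec{y}_d}\leq Z,
\]
where the entries of $\vec{E}$ lie in $[0,AZ^{d-1})$. Since $q$ divides $A$ and
$A/q\leq Z$, the entries of $\vec{E}/q$ are integers in $[0,Z^d)$. Expanding
them in base $Z$, we obtain
\[
\vec{E}=q\sum_{j=0}^{d-1}Z^j\vec{y}_j,\qquad \supnorm{\vec{y}_j}<Z.
\]
We have now chosen $\rho$ coordinates of $\vec{v}$, each of absolute value at
most $Z$. The integer
\[
\rho Z^2-1-Z^2-\sum_{j=0}^d\abs{\vec{y}_j}^2
\]
is therefore nonnegative, and we write it as $\abs{\vec{t}}^2$ with
$\vec{t}\in\bbZ^4$. Then $\abs{\vec{v}}^2=\rho Z^2$, and \eqref{eqn:model}
gives $\vec{G}(\vec{v})=\vec{b}+Z^d\vec{C}+\vec{D}=\vec{N}$. If every
$\vec{c}_j$ vanishes then $\vec{G}$ does not involve $\vec{t}$, and we take
$\vec{t}=\vec{0}$ instead.
\end{proof}

The main work is to show that $\vec{F}$ can be transformed into suitable
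models. This is the content of the next result, which is proved in
\S\ref{sec:global_proof}.

\begin{proposition}\label{prop:identity}
Suppose that \eqref{eqn:rank} holds. There is a positive integer $q$, depending
only on $\vec{F}$, for which the following is true.

Let $\vec{\xi}\in\bbR^n$ be nonsingular for $\vec{F}$ and let $\epsilon>0$.
Then there is $\delta>0$ such that, for each admissible $\vec{b}$ and each
sufficiently large integer $T$, we have an identity
\begin{equation}\label{eqn:identity}
\vec{F}(X\vec{v})=\vec{G}(\vec{v}).
\end{equation}
Here $X$ is an integral $n\times m$ matrix with
\begin{equation}\label{eqn:close}
\abs{X\vec{v}-Tz\vec{\xi}}\leq\epsilon T\abs{\vec{v}}
\qquad\text{for all }\vec{v}\in\bbR^m,
\end{equation}
and $\vec{G}$ is a model for $(q,\vec{b})$ which satisfies, as $T\to\infty$,
\begin{equation}\label{eqn:sizes}
A=\delta T^d+O(1),\qquad \vec{C}=T^d\vec{F}(\vec{\xi})+O(1).
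\end{equation}
If $d$ is odd then the same holds for $\vec{\xi}=\vec{0}$, with every
$\vec{c}_j$ equal to zero.
\end{proposition}

Granting this, we can describe the algorithms. With $q$ as in
Proposition~\ref{prop:identity}, choose one admissible vector from each class
modulo $q$ which contains any, and call the resulting finite set $\mathscr{R}$.
If $\vec{N}$ is not congruent to an element of $\mathscr{R}$, then it is not
admissible and we report this. So in the following two proofs we may assume
that $\vec{N}\equiv\vec{b}\pmod q$ for a known $\vec{b}\in\mathscr{R}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write each point of $\mathscr{K}$ as $\vec{F}(\vec{\xi})$ with
$\vec{\xi}\in\mathscr{B}$ nonsingular. Choose $\epsilon>0$ so that the closed
ball of radius $2\epsilon\sqrt{\rho}$ about $\vec{\xi}$ lies in $\mathscr{B}$,
and let $\delta$ be as in Proposition~\ref{prop:identity}. Finitely many of the
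open cubes
\begin{equation}\label{eqn:cube}
\{\vec{\theta}\in\bbR^R:\supnorm{\vec{\theta}-\vec{F}(\vec{\xi})}<\delta/2\}
\end{equation}
cover $\mathscr{K}$. For each of these cubes and each element of $\mathscr{R}$,
fix a triple $(T,X,\vec{G})$ as in Proposition~\ref{prop:identity}. By
\eqref{eqn:sizes} we may take $T$ so large that
\begin{equation}\label{eqn:margin}
A-\supnorm{\vec{C}-T^d\vec{F}(\vec{\xi})}\geq\tfrac34\delta T^d.
\end{equation}
This is a finite table of integers, independent of $P$ and $\vec{N}$.

Given $P$ and $\vec{N}$, the algorithm runs through the table. For each entry
it puts $Z=\lfloor P/T\rfloor$ and tests \eqref{eqn:test}. At the first entry
which passes, it computes $\vec{v}$ by Proposition~\ref{prop:solve} and returns
$\vec{x}=X\vec{v}$. By \eqref{eqn:identity} we have $\vec{F}(\vec{x})=\vec{N}$.
By \eqref{eqn:close} we have
\[
\abs{\vec{x}-P\vec{\xi}}
\leq\epsilon\sqrt{\rho}\,TZ+T\abs{\vec{\xi}}
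\leq 2\epsilon\sqrt{\rho}\,P
\]
for large $P$, and so $\vec{x}/P\in\mathscr{B}$.

It remains to see that some entry passes. Take the entry belonging to $\vec{b}$
and to a cube \eqref{eqn:cube} which contains $\vec{N}/P^d$. Since
$P^d=T^dZ^d+O(Z^{d-1})$, the triangle inequality gives
\[
\supnorm{\vec{N}-\vec{b}-Z^d\vec{C}}
\leq
\Big(\tfrac12\delta T^d+\supnorm{\vec{C}-T^d\vec{F}(\vec{\xi})}\Big)Z^d
+O(Z^{d-1}),
\]
where the implied constant depends only on the table. By \eqref{eqn:margin}
this is at most $AZ^d$ once $P$ is large. The lower bound for $Z$ in
\eqref{eqn:test} also holds for large $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
For each element of $\mathscr{R}$ fix one identity \eqref{eqn:identity} with
every $\vec{c}_j$ equal to zero, so that $\vec{C}=\vec{0}$. Given $\vec{N}$,
take the identity belonging to $\vec{b}$ and let $Z$ be the least power of $2$
satisfying \eqref{eqn:test}. Then $Z\ll 1+\abs{\vec{N}}^{1/d}$.
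Proposition~\ref{prop:solve} finds $\vec{v}$ deterministically, and
$\vec{x}=X\vec{v}$ is a solution with $\abs{\vec{x}}\ll Z$. If
$\vec{N}=\vec{0}$ we return $\vec{x}=\vec{0}$ instead.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one_form}]
The case $N=0$ is trivial, and replacing $F$ by $-F$ we may suppose that $N>0$.
If $F$ takes no positive real value then there is no solution. Otherwise choose
$\vec{\xi}_0\in\bbR^n$ with $F(\vec{\xi}_0)=1$. By Euler's identity, every
nonzero multiple of $\vec{\xi}_0$ is nonsingular. We may thus apply
Theorem~\ref{thm:main} with $\mathscr{K}=[\frac12,1]$, with $\mathscr{B}$ the
open ball of radius $2\abs{\vec{\xi}_0}$ about the origin, and with
$P=\lceil N^{1/d}\rceil$. This deals with all but finitely many $N$, and the
answers for those are stored in advance.
\end{proof}

\section{Local solutions of the auxiliary identity}

We regard \eqref{eqn:identity} as a system of equations for $X$. Let
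\[
r=R\binom{m+d-1}{d},
\]
and identify a system of $R$ forms of degree $d$ in $\vec{v}$ with its vector
of $r$ coefficients. For an $n\times m$ matrix $X$, let $\vec{\Phi}(X)$ be the
system $\vec{F}(X\vec{v})$. Then $\vec{\Phi}$ consists of $r$ integral forms of
degree $d$ in the $mn$ entries of $X$, and \eqref{eqn:identity} reads
$\vec{\Phi}(X)=\vec{G}$. In this section we construct real and $p$-adic
matrices which are nonsingular for $\vec{\Phi}$ and at which $\vec{\Phi}$ has a
prescribed shape.

\subsection{Finding spaces on which the forms are radial}\label{sec:radial}

A form on a Euclidean space $E$ is \emph{radial} if it is invariant under the
orthogonal group $O(E)$. A radial form of odd degree is zero, and one of degree
$2j$ is a multiple of $\abs{\vec{u}}^{2j}$. The restriction of a radial form to
a subspace is again radial.

Apart from the bound on the dimension, the next result is due to Dol'nikov and
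Karasev~\cite{dolnikovKarasev}, whose proof is topological.

\begin{lemma}\label{lem:radial}
For each $d\geq 0$ there is a computable integer $\kappa(d)$ such that the
following holds for all $k,s\geq 1$. Any $s$ real forms of degree at most $d$,
on a Euclidean space of dimension at least $(2ks)^{\kappa(d)}$, are
simultaneously radial on some subspace of dimension $k$.
\end{lemma}

We first separate the variables, in the manner of Brauer~\cite{brauer} and
Birch~\cite{birch57}, and then apply B\'ar\'any's colourful Carath\'eodory
theorem~\cite{barany}, which is as follows.

\begin{lemma}\label{lem:barany}
Let $\mathscr{S}_1,\dotsc,\mathscr{S}_{D+1}$ be subsets of $\bbR^D$, each
having the origin in its convex hull. Then one can choose a point from each
$\mathscr{S}_j$ so that the origin lies in the convex hull of the chosen
points.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:radial}]
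We use induction on $d$, starting from $\kappa(0)=1$. Let $d\geq 1$. The forms
of degree less than $d$ can be made radial first, by the inductive hypothesis,
and a composite of polynomial bounds is polynomial. So it is enough to treat a
system $\vec{f}$ of $s$ forms of degree exactly $d$.

Put $D=s\binom{k+d-1}{d}$ and $h=D+1$. Define integers
$e_0\geq\dotsb\geq e_d$ by
\begin{equation}\label{eqn:dimensions}
e_d=k,\qquad
e_{t-1}=\big(2e_t\cdot s(he_t)^d\big)^{\kappa(d-1)}
\quad(1\leq t\leq d).
\end{equation}
Then $he_0\leq(2ks)^{O_d(1)}$. We may therefore choose mutually orthogonal
subspaces $E_1,\dotsc,E_h$, each of dimension $e_0$. For $\vec{u}_j\in E_j$
write
\[
\vec{f}(\vec{u}_1+\dotsb+\vec{u}_h)
=\sum_{j=1}^h\vec{f}(\vec{u}_j)+\sum_I\vec{f}_I(\vec{u}_1,\dotsc,\vec{u}_h).
\]
Here $I=(i_1,\dotsc,i_h)$ runs over the tuples of nonnegative integers with sum
$d$ and with every $i_j<d$, and $\vec{f}_I$ is homogeneous of degree $i_j$ in
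$\vec{u}_j$. We say that $j$ \emph{occurs} in $I$ if $i_j>0$. There are at most
$h^d$ tuples $I$, and at most $d$ indices occur in each.

We shrink the spaces $E_j$ in $d$ rounds. After round $t$ each $E_j$ will have
dimension $e_t$, and the following will hold:
\begin{itemize}
\item[($*_t$)] If $j$ is one of the $t$ largest indices occurring in $I$, then
$\vec{f}_I$ is invariant under the action of $O(E_j)$ on $\vec{u}_j$.
\end{itemize}
Such an invariance persists when any of the spaces is replaced by a subspace,
and ($*_0$) is vacuous.

In round $t$ we treat $j=1,\dotsc,h$ in increasing order. When we reach $j$,
the spaces $E_1,\dotsc,E_{j-1}$ already have dimension $e_t$, and $E_j$ has
dimension $e_{t-1}$. Consider a tuple $I$ in which $j$ is the $t$th largest
index occurring. By ($*_{t-1}$) the system $\vec{f}_I$ is invariant under
$O(E_l)$ for every $l>j$. Hence
\[
\vec{f}_I=\vec{\varphi}_I(\vec{u}_1,\dotsc,\vec{u}_j)
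\prod_{l>j}\abs{\vec{u}_l}^{i_l}
\]
for some system of polynomials $\vec{\varphi}_I$. Expand $\vec{\varphi}_I$ in
monomials in the coordinates of $\vec{u}_1,\dotsc,\vec{u}_{j-1}$. At most
$e_t^d$ monomials appear, and their coefficients are forms in $\vec{u}_j$ of
degree $i_j<d$. Taking all the relevant $I$ together, we get at most
$s(he_t)^d$ such forms. By \eqref{eqn:dimensions} and the inductive hypothesis,
they are all radial on some $e_t$-dimensional subspace of $E_j$, and we replace
$E_j$ by this subspace. At the end of the round ($*_t$) holds.

After round $d$ each $E_j$ has dimension $k$, and $\vec{g}=\sum_I\vec{f}_I$
depends only on $\abs{\vec{u}_1},\dotsc,\abs{\vec{u}_h}$.

The systems of $s$ forms of degree $d$ on $\bbR^k$ make up a vector space of
dimension $D$. Let $\pi$ be the linear operator on this space which subtracts
from a system its average over $O(k)$. The kernel of $\pi$ consists of the
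radial systems. Put
\[
\mathscr{S}_j=\{\pi(\vec{f}\circ\iota):
\iota\colon\bbR^k\to E_j\text{ a linear isometry}\}.
\]
This set is a single $O(k)$-orbit with average zero. It is compact, so its
convex hull is closed and contains the origin. By Lemma~\ref{lem:barany} there
are isometries $\iota_j\colon\bbR^k\to E_j$, and numbers $\lambda_j\geq 0$ with
sum $1$, such that $\sum_j\lambda_j\,\vec{f}\circ\iota_j$ is radial.

Let $\iota=\sum_j\lambda_j^{1/d}\iota_j$. As the $E_j$ are mutually orthogonal,
$\iota$ is a nonzero multiple of an isometric embedding. For
$\vec{u}\in\bbR^k$ we have
\[
\vec{f}(\iota\vec{u})
=\sum_{j=1}^h\lambda_j\vec{f}(\iota_j\vec{u})
+\vec{g}\big(\lambda_1^{1/d}\iota_1\vec{u},\dotsc,
\lambda_h^{1/d}\iota_h\vec{u}\big),
\]
and both terms depend only on $\abs{\vec{u}}$. So $\vec{f}$ is radial on the
image of $\iota$.
\end{proof}

Over $\bbQ_p$ one can make the forms vanish altogether. This is Brauer's
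theorem~\cite{brauer}, which we need with a bound that is polynomial and
uniform in $p$.

\begin{lemma}\label{lem:brauer}
For each $d\geq 1$ there is a computable integer $\kappa'(d)$ such that the
following holds for all $k,s\geq 1$ and all primes $p$. Any $s$ forms over
$\bbQ_p$, with degrees between $1$ and $d$ and in at least
$(2ks)^{\kappa'(d)}$ variables, vanish on a common subspace of dimension $k$.
\end{lemma}

\begin{proof}
Wooley~\cite{wooley} proved that $s$ forms of degree $e$ over $\bbQ_p$, in more
than $(se^2)^{2^{e-1}}$ variables, have a nontrivial common zero. Raising each
of our forms to a suitable power and taking $e=d!$ gives the case $k=1$.

Now suppose that the forms vanish on a subspace $E$ of dimension less than $k$.
They vanish on $E+\bbQ_p\vec{u}$ provided that $\vec{u}$ is a common zero of at
most $s(k+1)^d$ forms with degrees between $1$ and $d$. By the case $k=1$ there
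is such a $\vec{u}\neq\vec{0}$ in a complement of $E$, if $\kappa'(d)$ is large
enough. Repeating this step proves the lemma.
\end{proof}

\subsection{Avoiding the singular locus}

The subspaces found above might give matrices which are singular for
$\vec{\Phi}$. We rule this out by looking for them inside a subspace in general
position. First we show that $\Sigma(\vec{\Phi})$ is small. The proof tests a
linear relation on $d$th powers of linear forms, a device which also appears in
a dimension count of Rydin Myerson~\cite[\S3]{myerson}.

\begin{lemma}\label{lem:rank}
We have $\Brk(\vec{\Phi})\geq\Brk(\vec{F})-r+1$.
\end{lemma}

\begin{proof}
We work over $\bbC$. Let $\tau$ be a nonzero linear functional on systems
$\vec{H}$ of $R$ forms of degree $d$ in $\vec{v}$, and write
$\tau(\vec{H})=\sum_i\tau_i(H_i)$. Let $W_\tau\subset\bbC^{mn}$ be the cone on
which the gradient of $\tau\circ\vec{\Phi}$ vanishes. Then
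$\Sigma(\vec{\Phi})$ is the union of the $W_\tau$.

The $d$th powers of linear forms span all forms of degree $d$. So there is a
linear form $\lambda(\vec{v})$ for which
$\vec{\beta}=(\tau_1(\lambda^d),\dotsc,\tau_R(\lambda^d))$ is nonzero. For
$\vec{x}\in\bbC^n$ let $X_{\vec{x}}$ be the matrix of the map
$\vec{v}\mapsto\lambda(\vec{v})\vec{x}$. These matrices form a linear space $E$
of dimension $n$, and
\[
\tau(\vec{\Phi}(X_{\vec{x}}))=\vec{\beta}\cdot\vec{F}(\vec{x}).
\]
If $X_{\vec{x}}\in W_\tau$, then the gradient of $\vec{\beta}\cdot\vec{F}$
vanishes at $\vec{x}$, and so $\vec{x}\in\Sigma(\vec{F})$. Thus
$\dim(W_\tau\cap E)\leq n-\Brk(\vec{F})$.

Every irreducible component of $W_\tau$ is a cone, so it meets $E$ at the
origin. The affine dimension theorem now gives
\[
\dim W_\tau\leq\dim(W_\tau\cap E)+mn-n\leq mn-\Brk(\vec{F}).
\]
Since $W_\tau$ depends only on the class of $\tau$ in $\bbP^{r-1}$, the variety
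of pairs $([\tau],X)$ with $X\in W_\tau$ has dimension at most
$r-1+mn-\Brk(\vec{F})$. This variety projects onto $\Sigma(\vec{\Phi})$.
\end{proof}

\begin{lemma}\label{lem:position}
Let $\mathbb{K}$ be a field of characteristic zero and let
$S\subset\mathbb{K}^n$ be a subspace of dimension at most $R+1$. Suppose that
$\ell\geq m$ and that
\begin{equation}\label{eqn:position}
(\ell+R+1)m<\Brk(\vec{\Phi}).
\end{equation}
Then there is a subspace $L\subset\mathbb{K}^n$ of dimension $\ell$ such that
$Y+U$ is nonsingular for $\vec{\Phi}$, for every linear map
$Y\colon\mathbb{K}^m\to S$ and every injective linear map
$U\colon\mathbb{K}^m\to L$.
\end{lemma}

\begin{proof}
Work over an algebraic closure of $\mathbb{K}$. As $\Sigma(\vec{\Phi})$ is
defined over $\bbQ$, its codimension there is again $\Brk(\vec{\Phi})$.
Consider the variety of triples $(M,Y,Q)$ with
\[
Y+MQ\in\Sigma(\vec{\Phi}),
\]
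where $M$ is an $n\times\ell$ matrix, $Y$ is an $n\times m$ matrix with columns
in the span of $S$, and $Q$ is an $\ell\times m$ matrix of rank $m$.

For fixed $Y$ and $Q$, the affine map $M\mapsto Y+MQ$ is onto the space of
$n\times m$ matrices. The possible $M$ therefore form a variety of dimension
$n\ell-\Brk(\vec{\Phi})$. So the variety of triples has dimension at most
\[
n\ell-\Brk(\vec{\Phi})+(R+1)m+\ell m<n\ell,
\]
and its projection to the space of matrices $M$ is not Zariski dense.

We have $\ell<n$, by \eqref{eqn:position} and the bound
$\Brk(\vec{\Phi})\leq mn$. Since $\mathbb{K}$ is infinite, there is a matrix
$M$ over $\mathbb{K}$ which has rank $\ell$ and lies outside the projection.
Let $L$ be its image. Every injective $U\colon\mathbb{K}^m\to L$ equals $MQ$
for some $Q$ of rank $m$, so $L$ has the required property.
\end{proof}

\subsection{Real and $p$-adic solutions}

We can now specify the constant in \eqref{eqn:rank}. Put
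\[
s_0=R\binom{R+1+d}{d},\qquad
\ell=(2ms_0)^{\max\{1,\kappa(d),\kappa'(d)\}},
\]
and
\[
n_0(d,R)=r+(d-1)2^{d-1}r(r+1)+(\ell+R+1)m.
\]
For fixed $d$, each of $m$, $r$, $s_0$ and $\ell$ is bounded by a polynomial in
$R$, and so $n_0(d,R)\leq(2R)^{O_d(1)}$. By Lemma~\ref{lem:rank}, the
hypothesis \eqref{eqn:rank} implies both \eqref{eqn:position} and
\begin{equation}\label{eqn:birch_for_Phi}
\Brk(\vec{\Phi})>(d-1)2^{d-1}r(r+1).
\end{equation}

\begin{lemma}\label{lem:padic}
Assume \eqref{eqn:rank}. For each prime $p$ and each $\vec{a}\in\bbZ_p^n$ there
is an $n\times m$ matrix $X_p$ over $\bbZ_p$, nonsingular for $\vec{\Phi}$,
such that
\[
\vec{F}(X_p\vec{v})=w^d\vec{F}(\vec{a}).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:position} with $\mathbb{K}=\bbQ_p$ and $S=\bbQ_p\vec{a}$.
For $\vec{u}\in L$ expand $\vec{F}(w\vec{a}+\vec{u})-w^d\vec{F}(\vec{a})$ in
powers of $w$. The coefficients are $Rd\leq s_0$ forms in $\vec{u}$, with
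degrees between $1$ and $d$. By Lemma~\ref{lem:brauer} they vanish on the image
of some injective linear map $U\colon\bbQ_p^m\to L$. After scaling, we may
assume that the matrix of $U$ has entries in $\bbZ_p$. Define
$X_p\vec{v}=w\vec{a}+U\vec{v}$. This satisfies the stated identity, and it is
nonsingular by the choice of $L$.
\end{proof}

\begin{lemma}\label{lem:real}
Assume \eqref{eqn:rank}. Let $\vec{\xi}\in\bbR^n$ be nonsingular for $\vec{F}$
and let $\epsilon>0$. There are a real $n\times m$ matrix $X_\infty$,
nonsingular for $\vec{\Phi}$, and vectors $\vec{\gamma}_j\in\bbR^R$, such that
\begin{gather}
\abs{X_\infty\vec{v}-z\vec{\xi}}\leq\tfrac12\epsilon\abs{\vec{v}}
\qquad\text{for all }\vec{v}\in\bbR^m,
\label{eqn:real_close}\\
\vec{F}(X_\infty\vec{v})
=\sum_{0\leq j\leq d/2}z^{d-2j}\abs{\vec{v}}^{2j}\,\vec{\gamma}_j,
\qquad
\sum_{0\leq j\leq d/2}\rho^j\vec{\gamma}_j=\vec{F}(\vec{\xi}).
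\label{eqn:real_identity}
\end{gather}
If $d$ is odd then the same holds for $\vec{\xi}=\vec{0}$, with every
$\vec{\gamma}_j$ equal to zero.
\end{lemma}

\begin{proof}
Let $S$ be spanned by $\vec{\xi}$ and by $R$ vectors whose images under the
derivative of $\vec{F}$ at $\vec{\xi}$ span $\bbR^R$. Apply
Lemma~\ref{lem:position} with $\mathbb{K}=\bbR$. For $\vec{x}\in S$ and
$\vec{u}\in L$, expand $\vec{F}(\vec{x}+\vec{u})$ in monomials in the
coordinates of $\vec{x}$ with respect to a basis of $S$. The coefficients are
at most $s_0$ forms in $\vec{u}$ of degree at most $d$. By
Lemma~\ref{lem:radial} they are radial on the image of some isometric embedding
$U\colon\bbR^m\to L$. This means that
\begin{equation}\label{eqn:expansion}
\vec{F}(\vec{x}+U\vec{v})
=\sum_{0\leq j\leq d/2}\abs{\vec{v}}^{2j}\,\vec{\Gamma}_j(\vec{x})
\qquad(\vec{x}\in S,\ \vec{v}\in\bbR^m),
\end{equation}
where $\vec{\Gamma}_j$ is a system of forms of degree $d-2j$ on $S$, and
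$\vec{\Gamma}_0$ is the restriction of $\vec{F}$ to $S$.

The derivative of $\vec{\Gamma}_0$ at $\vec{\xi}$ is surjective. By the
implicit function theorem, for all small $\eta>0$ there is
$\vec{\xi}_\eta\in S$ with
\[
\sum_j(\eta^2\rho)^j\,\vec{\Gamma}_j(\vec{\xi}_\eta)=\vec{F}(\vec{\xi}),
\]
and we can arrange that $\vec{\xi}_\eta\to\vec{\xi}$ as $\eta\to0$. Put
\[
X_\infty\vec{v}=z\vec{\xi}_\eta+\eta U\vec{v},\qquad
\vec{\gamma}_j=\eta^{2j}\,\vec{\Gamma}_j(\vec{\xi}_\eta).
\]
Then \eqref{eqn:real_identity} follows from \eqref{eqn:expansion}, and
\eqref{eqn:real_close} holds if $\eta$ is small enough. The matrix $X_\infty$
is nonsingular by the choice of $L$.

If $d$ is odd and $\vec{\xi}=\vec{0}$, we take $S=\{\vec{0}\}$ and choose $U$
as before. The forms $F_i(U\vec{v})$ are radial of odd degree, so they vanish,
and $X_\infty=\frac12\epsilon U$ has the required properties.
\end{proof}

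\section{Integral solutions of the auxiliary identity}

\subsection{Birch's asymptotic formula}

We use the main result of~\cite{birch62} in the following form. Its uniformity
in $\vec{\nu}$ is essential for us.

\begin{lemma}[Birch]\label{lem:birch}
Let $\vec{f}$ be a system of $r$ integral forms of degree $d$ in $k$ variables,
with $\Brk(\vec{f})>(d-1)2^{d-1}r(r+1)$. Let $\mathscr{C}\subset\bbR^k$ be a
product of bounded intervals. There is $\eta>0$ such that
\[
\#\{\vec{x}\in\bbZ^k\cap T\mathscr{C}:\vec{f}(\vec{x})=\vec{\nu}\}
=T^{k-dr}\Big(\sigma_\infty(T^{-d}\vec{\nu})\prod_p\sigma_p(\vec{\nu})
+O(T^{-\eta})\Big),
\]
uniformly for $T\geq1$ and $\vec{\nu}\in\bbZ^r$. The local densities have the
following properties.
\begin{enumerate}
\item[(i)] The function $\sigma_\infty$ is continuous on $\bbR^r$. It is
positive at $\vec{f}(\vec{x})$ whenever $\vec{x}$ is a nonsingular point in the
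interior of $\mathscr{C}$.
\item[(ii)] The function $\sigma_p$ is continuous on $\bbZ_p^r$ and does not
depend on $\mathscr{C}$. It is positive at $\vec{f}(\vec{x})$ whenever
$\vec{x}\in\bbZ_p^k$ is nonsingular.
\item[(iii)] We have $\sigma_p(\vec{\nu})=1+O(p^{-1-\eta})$, uniformly in $p$
and $\vec{\nu}$.
\end{enumerate}
\end{lemma}

This is Theorem~1 of~\cite{birch62}, together with the estimates in \S\S5--7 of
that paper. Birch works with small boxes inside $[-1,1]^k$, and the general
case follows by rescaling $T$. The density $\sigma_\infty$ is the Fourier
transform of an oscillatory integral which he shows to be integrable, so it is
continuous. The density $\sigma_p$ is given by
\[
\sigma_p(\vec{\nu})=1+\sum_{e\geq1}p^{-ek}
\sum_{\substack{\vec{a}\bmod p^e\\ p\nmid\vec{a}}}\;
\sum_{\vec{x}\bmod p^e}
\exp\big(2\pi i\,\vec{a}\cdot(\vec{f}(\vec{x})-\vec{\nu})/p^e\big).
\]
His bound for complete sums shows that the $e$th term is $O(p^{-e(1+\eta)})$,
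which gives both the continuity of $\sigma_p$ and (iii). The positivity
statements come from the implicit function theorem and Hensel's lemma.

\subsection{Proof of Proposition~\ref{prop:identity}}\label{sec:global_proof}

The coefficients of a model can be chosen so that it is $p$-adically close to
the system in Lemma~\ref{lem:padic} and also, after scaling, close over $\bbR$
to the system in Lemma~\ref{lem:real}. This keeps all the local densities away
from zero.

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
By \eqref{eqn:birch_for_Phi} we may apply Lemma~\ref{lem:birch} to
$\vec{f}=\vec{\Phi}$.

We first choose $q$. By (iii) there is $p_0$ such that
$\prod_{p>p_0}\sigma_p(\vec{H})\geq\frac12$ for every integral system
$\vec{H}$. Let $p\leq p_0$. The set
\[
\{w^d\vec{F}(\vec{a}):\vec{a}\in\bbZ_p^n\}\subset\bbZ_p^r
\]
is compact, and by Lemma~\ref{lem:padic} and (ii) the continuous function
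$\sigma_p$ is positive on it. So there are $e_p\geq1$ and $\mu_p>0$ such that
$\sigma_p(\vec{H})\geq\mu_p$ whenever $\vec{H}$ is congruent modulo $p^{e_p}$
to an element of this set. Put
\[
q=\prod_{p\leq p_0}p^{e_p},\qquad \mu=\tfrac12\prod_{p\leq p_0}\mu_p.
\]
These depend only on $\vec{F}$. Every model $\vec{G}$ for $(q,\vec{b})$ is
congruent to $w^d\vec{b}$ modulo $q$, coefficient by coefficient. If $\vec{b}$
is admissible, it follows that
\begin{equation}\label{eqn:series}
\prod_p\sigma_p(\vec{G})\geq\mu.
\end{equation}

Now let $\vec{\xi}$ and $\epsilon$ be given, and take $X_\infty$ and the
$\vec{\gamma}_j$ from Lemma~\ref{lem:real}. By \eqref{eqn:real_close} there is
a box $\mathscr{C}$, with $X_\infty$ in its interior, such that every
$X\in T\mathscr{C}$ satisfies \eqref{eqn:close}. By (i) the density
$\sigma_\infty$ is positive near $\vec{\Phi}(X_\infty)$. Hence we can fix
$\delta>0$ such that
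\[
\sigma_\infty(\vec{H}_\infty)>0,\qquad\text{where }
\vec{H}_\infty(\vec{v})=\vec{F}(X_\infty\vec{v})+\delta z^{d-1}\vec{y}_d.
\]

Let $\vec{b}$ be admissible and let $T$ be a large integer. Take $\vec{c}_j$ to
be a point of $q\bbZ^R$ nearest to $T^d\vec{\gamma}_j$, and take $A$ to be a
multiple of $q$ nearest to $\delta T^d$. Let $\vec{G}_T$ be the resulting model
\eqref{eqn:model}. The second equation in \eqref{eqn:real_identity} gives
\eqref{eqn:sizes}, and the first shows that
\[
T^{-d}\vec{G}_T\to\vec{H}_\infty\qquad\text{as }T\to\infty.
\]
By Lemma~\ref{lem:birch} and \eqref{eqn:series}, the number of integral
matrices $X\in T\mathscr{C}$ with $\vec{\Phi}(X)=\vec{G}_T$ is at least
\[
\big(\mu\,\sigma_\infty(\vec{H}_\infty)+o(1)\big)T^{mn-dr}.
\]
This is positive for large $T$, and any such $X$ satisfies
\eqref{eqn:identity} and \eqref{eqn:close}. Finally, if $d$ is odd and
$\vec{\xi}=\vec{0}$, then the $\vec{\gamma}_j$ all vanish, and so do the
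$\vec{c}_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}

From a solution of $F(\vec{x})=N$ we write down a representation of a fixed
multiple of $N$ as a sum of rational squares. We then clear the denominators by
passing to a neighbouring lattice, in the sense of Kneser~\cite{kneser}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Reznick~\cite{reznick} proved that if $F$ is a positive definite form over
$\bbQ$, then for all large $k$ the form $\abs{\vec{x}}^{2k}F(\vec{x})$ is a
linear combination, with nonnegative rational coefficients, of even powers of
rational linear forms. Taking $k=2e$ and clearing denominators, we obtain a
fixed identity
\[
D^2\abs{\vec{x}}^{4e}F(\vec{x})=g_1(\vec{x})^2+\dotsb+g_s(\vec{x})^2,
\]
in which $D$ is a positive integer and the $g_i$ are integral forms.

Let $N$ be a large element of the given progression, and compute
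$\vec{x}\in\bbZ^n$ with $F(\vec{x})=N$. The vector
\[
\vec{u}=\abs{\vec{x}}^{-2e}\big(g_1(\vec{x}),\dotsc,g_s(\vec{x})\big)\in\bbQ^s
\]
satisfies $\abs{\vec{u}}^2=D^2N$. Let $Q$ be the least common denominator of
its entries, and put
\[
\Lambda_0=\{\vec{y}\in\bbZ^s:\vec{y}\cdot\vec{u}\in\bbZ\},\qquad
\Lambda=\Lambda_0+\bbZ\vec{u}.
\]
Any two vectors of $\Lambda$ have integral inner product. The map
$\vec{y}\mapsto\vec{y}\cdot\vec{u}$ sends $\bbZ^s$ onto $Q^{-1}\bbZ/\bbZ$, so
$\Lambda_0$ has index $Q$ in $\bbZ^s$. The least positive multiple of $\vec{u}$
in $\bbZ^s$ is $Q\vec{u}$, and this lies in $\Lambda_0$. So $\Lambda_0$ also
has index $Q$ in $\Lambda$, and $\Lambda$ has covolume $1$.

Using the Hermite normal form and the algorithm of Lenstra, Lenstra and
Lov\'asz~\cite{lll}, we compute in deterministic polynomial time a basis
$\vec{b}_1,\dotsc,\vec{b}_s$ of $\Lambda$ with
\[
\abs{\vec{b}_1}\dotsm\abs{\vec{b}_s}\leq2^{s(s-1)/4}.
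\]
Each $\abs{\vec{b}_i}^2$ is a positive integer, so every $\abs{\vec{b}_i}$ is
bounded in terms of $s$. The Gram matrix
$\Gamma=(\vec{b}_i\cdot\vec{b}_j)_{ij}$ therefore lies in a finite set which
does not depend on $N$. Every $\Gamma$ which arises has the form $M^TM$ for
some rational $s\times s$ matrix $M$. We may thus fix in advance a positive
integer $D_1$, and for each such $\Gamma$ an integral $s\times s$ matrix
$M_\Gamma$ with $M_\Gamma^TM_\Gamma=D_1^2\Gamma$.

Let $\vec{k}\in\bbZ^s$ be the coordinate vector of $\vec{u}$ in the basis
$\vec{b}_1,\dotsc,\vec{b}_s$. Then
\[
\abs{M_\Gamma\vec{k}}^2=D_1^2\abs{\vec{u}}^2=(DD_1)^2N,
\]
which writes $(DD_1)^2N$ as a sum of $s$ squares of integers.

Let $q$ be the modulus of the progression. Every large integer is equal to
$(DD_1)^2N+j$ for some large $N$ in the progression and some
$0\leq j<(DD_1)^2q$. We write $j$ as a sum of $j$ ones, and we treat the
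finitely many small integers in the same way. The number of squares used is
bounded in all cases.
\end{proof}

\end{document}
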